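\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Short proofs of the Chae--Tsai criteria]{Short proofs of the Chae--Tsai criteria for discretely self-similar Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four theorems by which Chae and Tsai excluded
discretely self-similar solutions of the three dimensional Euler equations.
Both vorticity criteria follow from one change of variables along particle
trajectories. Both velocity criteria follow from one energy estimate, with no
bootstrap.
\end{abstract}
\maketitle

\section{Introduction}

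Consider an ideal incompressible fluid in $\R^3$, whose velocity $v$ and
pressure $p$ obey
\[
\mathrm{(E)}\qquad \pd_t v+(v\cdot\nabla)v=-\nabla p,\qquad \dv v=0
\]
for $t<0$. Fix $\alpha>-1$. A solution is \textit{discretely self-similar} if
$v(x,t)=\lambda^\alpha v(\lambda x,\lambda^{\alpha+1}t)$ for some $\lambda>1$.
Put
\[
a=\frac{\alpha}{\alpha+1},\qquad b=\frac1{\alpha+1}>0,\qquad
y=(-t)^{-b}x,\qquad s=-\log(-t),
\]
and write $v=(-t)^{-a}V(y,s)$, $p=(-t)^{-2a}P(y,s)$. Then (E) becomes
\begin{equation}\label{dse}
\pd_sV+aV+\big((by+V)\cdot\nabla\big)V=-\nabla P,\qquad \dv V=0,
\end{equation}
and discrete self-similarity says that $V$ has period
$S=(\alpha+1)\log\lambda$ in $s$. Below, \textit{periodic} refers to this
period, $Q=\R^3\times(0,S)$, and $B_R=\{|y|<R\}$.

Chae and Tsai \cite{CT} proved four theorems, each of which forces a periodic
solution of \eqref{dse} to vanish. The purpose of this note is to simplify
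their proofs. We keep the hypotheses and the numbering of the theorems in
\cite{CT}. Section \ref{sec:2} contains the vorticity criteria, Theorems
\ref{th:1} and \ref{th:2}, and Section \ref{sec:3} contains the velocity
criteria, Theorems \ref{th:3} and \ref{th:4}. The two sections are
independent. Apart from basic facts on ordinary differential equations and
harmonic functions, the only result we quote is the Calder\'on--Zygmund
inequality.

\subsection{Related results for the Euler equations}

For profiles independent of $s$, Theorem \ref{th:1} goes back to Chae
\cite{C07}, and Theorem \ref{th:2} to Chae and Shvydkoy
\cite[Theorem 4.1]{CS}. The proofs of the latter theorem in \cite{CS,CT} have
two stages. First the vorticity equation is multiplied by $|\Om|^{q-2}\Om$,
where $\Om=\curl V$, and integrated over annuli with well chosen outer radii.
This shows that $\Om$ has compact support. Then Theorem \ref{th:1} is applied
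with a second, small exponent. In \cite{CT} that theorem has its own cut-off
argument, with a multiplier which is singular at the zeros of $\Om$. Chae
\cite{C15} later regularized the multiplier, and carried out the first stage by
a maximum principle under a pointwise decay hypothesis.

Our proof has one stage and uses one exponent. It needs no multiplier, cut-off
or integration by parts. The comparison of vorticity transport with change of
volume is the idea of \cite{C07}, and the trajectories we use appear, for
stationary profiles, in \cite{CIV}. What we add is an integration over the
whole future of each trajectory, in the manner of the first Borel--Cantelli
lemma. It shows that the region where $\nabla V$ is large changes the vorticity
of almost every particle by only a bounded factor. That region therefore needs
no separate treatment.

Theorem \ref{th:4} is the periodic version of \cite[Theorem 3.2]{CS}. In
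\cite{CT} it is reduced, by a lemma on local energies, to the proof in
\cite{CS}. That proof improves the growth exponents of velocity and pressure
repeatedly, with one iteration for each range of $\alpha$. Xue \cite{Xue} used
the bootstrap to reach the larger class $L^3_sL^p_y$, $p<\infty$, and Chae and
Wolf \cite{CW} treated sublinear profiles for $\alpha\ge3/2$. We do not reprove
these extensions. We take from \cite{CS,CT} the local energy balance, the
splitting of the pressure, and the observation that the normalized energy
vanishes at infinity when $\alpha\le 3/p$. We read the balance as an ordinary
differential equation in the radius, and replace the iterations by the
absorption of one supremum. Suprema of normalized local norms are a familiar
tool for the Navier--Stokes equations, see for example \cite{BKT}.

\section{Criteria in terms of vorticity}\label{sec:2}

In this section $V\in C^2_yC^1_s(\R^{3+1})$ is a periodic solution of
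\eqref{dse} with $\nabla V$ bounded, and $|\nabla V|$ denotes the operator
norm. Since $a+b=1$, the curl of \eqref{dse} is
\begin{equation}\label{vor}
\pd_s\Om+\big((by+V)\cdot\nabla\big)\Om=(\Om\cdot\nabla)V-\Om .
\end{equation}
In particular $\pd_s\Om$ is continuous, so $\Om\in C^1$.

\begin{thm}\label{th:1}
Suppose that $V(y,s)\to0$ as $|y|\to\infty$ for each $s$, and that
$\Om\in L^q(Q)$ for all sufficiently small $q>0$. Then $V\equiv0$.
\end{thm}

\begin{thm}\label{th:2}
Suppose that $|V|+|\nabla V|\to0$ as $|y|\to\infty$, uniformly in $s$, and that
$\Om\in L^q(Q)$ for one $q\in(0,\frac3{1+\alpha})$. Then $V\equiv0$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
There are $q>0$ and $\eta\ge0$ such that, with $h=(|\nabla V|-\eta)_+$,
\begin{equation}\label{hyp}
\gamma:=q(1+\eta)<3b,\qquad f:=|\Om|^q+h\in L^1(Q).
\end{equation}
Indeed, for Theorem \ref{th:1} take $\eta=\sup|\nabla V|$ and $q$ small, so
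that $h=0$. For Theorem \ref{th:2} take the given $q$ and a small $\eta>0$, so
that $h$ is bounded and vanishes for large $|y|$.

Let $Y(z,s)$ solve $\pd_sY=bY+V(Y,s)$, $Y(z,0)=z$. The field $by+V$ is $C^1$,
is uniformly Lipschitz in $y$, and has divergence $3b$. Hence $Y(\cdot,s)$ is a
diffeomorphism of $\R^3$ with Jacobian $e^{3bs}$. Set
\[
I(z)=\int_0^\infty e^{\gamma s}f(Y(z,s),s)\,ds .
\]
Changing variables and using periodicity, we find
\[
\int_{\R^3}I(z)\,dz=\int_0^\infty e^{(\gamma-3b)s}\int_{\R^3}f(y,s)\,dy\,ds
\le\frac{\|f\|_{L^1(Q)}}{1-e^{(\gamma-3b)S}} .
\]
So $I(z)<\infty$ for almost every $z$. Fix such a $z$ and let
$w(s)=\Om(Y(z,s),s)$. By \eqref{vor}, $|w'|\le(1+\eta+h)|w|$, where $h$ is
evaluated along the trajectory. Since $\int_0^\infty h\,ds\le I(z)$, Gronwall's
inequality gives
\[
e^{\gamma s}|w(s)|^q\ge e^{-qI(z)}|\Om(z,0)|^q\qquad(s\ge0).
\]
The left side has integral at most $I(z)$ over $(0,\infty)$, and the right side
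is constant. Therefore $\Om(z,0)=0$.

By continuity $\Om(\cdot,0)\equiv0$. The origin of time is arbitrary, so
$\Om\equiv0$. Then $\Delta V=\nabla\dv V-\curl\Om=0$, and since $V(\cdot,s)$
tends to zero at infinity, the maximum principle gives $V\equiv0$.
\end{proof}

\noindent\textit{Remark.} The conclusion $\Om\equiv0$ used only \eqref{hyp} and
the bound on $\nabla V$. As is noted in \cite{CT}, Theorem \ref{th:1} remains
true for arbitrary real $a$ and $b\ne0$ in \eqref{dse}. Our proof covers this
case: take $\gamma=q(|a+b|+\eta)<3|b|$, and follow the trajectories backward if
$b<0$.

\section{Criteria in terms of velocity}\label{sec:3}

In this section $(V,P)\in C^1(\R^{3+1})$ is a periodic solution of \eqref{dse}.
As in \cite{CT}, the pressure is assumed to be
\begin{equation}\label{P}
P(y,s)=-\frac{|V(y,s)|^2}3
+\sum_{i,j}\mathrm{p.v.}\!\int_{\R^3}K_{ij}(y-z)\,V_iV_j(z,s)\,dz,
\end{equation}
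where $K_{ij}(z)=(3z_iz_j-\delta_{ij}|z|^2)/(4\pi|z|^5)$. The principal value
is taken at $z=y$, and away from that point the integrals are Lebesgue
integrals. They converge automatically if $V(\cdot,s)\in L^r$ with
$3\le r<\infty$. If $V$ is only bounded, their convergence for almost every
$(y,s)$ is part of the assumption; the final remark discusses a weaker reading.
The Calder\'on--Zygmund inequality \cite[Chapter II]{St} states that principal
value convolution with $K_{ij}$ is bounded on $L^r(\R^3)$ for $1<r<\infty$.

Define
\[
E(R)=\int_0^S\!\!\int_{B_R}|V|^2\,dy\,ds,\qquad
G(R)=\int_0^S\!\!\int_{B_R}|V|^3\,dy\,ds .
\]
Since $E$ is nondecreasing, $V\equiv0$ follows once $E(R)\to0$ as $R\to\infty$.
Constants $C$ are independent of the radii.

\begin{lem}\label{lem}
Let $0\le\kappa<4$, and suppose that $N(R)=\sup_{\rho\ge R}\rho^{-\kappa}G(\rho)$
is finite. Assume that either
\begin{itemize}
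\item[(a)] $\alpha>3/2$, or
\item[(b)] $\alpha<3/2$, $\kappa<4-2\alpha$, and $E(R)=o(R^{3-2\alpha})$ as
$R\to\infty$.
\end{itemize}
Then $E(R)\le CR^{\kappa-1}N(R)$ for all $R>0$.
\end{lem}

\begin{proof}
Let $\sigma$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put $\sigma_R(y)=\sigma(|y|/R)$ and
\[
g(R)=\int_Q|V|^2\sigma_R,\qquad F(R)=\int_Q(|V|^2+2P)\,V\cdot\nabla\sigma_R .
\]
Then $E(R)\le g(R)\le E(2R)$ and $g'\ge0$. Multiply \eqref{dse} by
$2V\sigma_R$ and integrate over $Q$. The time derivative drops out, and because
$y\cdot\nabla\sigma_R=-R\,\pd_R\sigma_R$ we obtain
\begin{equation}\label{ode}
Rg'(R)+(2\alpha-3)g(R)=F(R)/b .
\end{equation}

To bound $F$, fix $s$ and write $P=P_1+P_2$ on $B_{2R}$, where $P_2$ is the
contribution of $|z|>4R$ to the integrals in \eqref{P}. The
Calder\'on--Zygmund inequality gives
$\int_{B_{2R}}|P_1|^{3/2}\le C\int_{B_{4R}}|V|^3$. Let $c$ be the mean of $P_2$
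on $B_{2R}$. Since $|\nabla K_{ij}(z)|\le C|z|^{-4}$, on this ball we have
\begin{equation}\label{far}
|P_2-c|\le C\int_{|z|>4R}|V|^2\,\frac{R\,dz}{|z|^4}
\le C\bigg(\int_{|z|>4R}|V|^3\,\frac{R\,dz}{|z|^4}\bigg)^{2/3}.
\end{equation}
The second step is H\"older's inequality for a measure of total mass $\pi$. As
$\int V\cdot\nabla\sigma_R\,dy=0$, we may replace $P$ by $P-c$ in $F$. Using
$|P-c||V|\le|P-c|^{3/2}+|V|^3$ and integrating in $s$, we get
\begin{equation}\label{flux}
\begin{split}
|F(R)|&\le\frac CR\int_Q|V|^3\min\Big(1,\frac{R^4}{|y|^4}\Big)\\
&\le\frac CR\sum_{k\ge0}2^{-4k}G(2^kR)\le CR^{\kappa-1}N(R).
\end{split}
\end{equation}

In case (a), \eqref{ode} and $g'\ge0$ give $g\le C|F|$, and we are done. In
case (b), put $m=3-2\alpha$. Then \eqref{ode} reads
$(R^{-m}g)'=R^{-m-1}F/b$, and $R^{-m}g(R)\to0$ at infinity. Since $N$ is
nonincreasing and $\kappa<m+1$,
\[
g(R)\le CR^mN(R)\int_R^\infty\rho^{\kappa-m-2}\,d\rho
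\le CR^{\kappa-1}N(R).\qedhere
\]
\end{proof}

\begin{thm}\label{th:3}
Let $V\in L^3(0,S;L^r(\R^3))$ with $3\le r\le9/2$. Suppose that $\alpha>3/2$,
or that $-1<\alpha<3/2$ and $V\in L^2(Q)$. Then $V\equiv0$.
\end{thm}

\begin{proof}
For $\rho>L$, H\"older's inequality gives
\[
G(\rho)\le G(L)+C\rho^{3-9/r}\int_0^S\|V(s)\|_{L^r(|y|>L)}^3\,ds .
\]
Since $3-9/r\le1$ and $L$ is arbitrary, $G(\rho)=o(\rho)$. Lemma \ref{lem}
applies with $\kappa=1$ and yields $E(R)\le CN(R)\to0$.
\end{proof}

\begin{thm}\label{th:4}
Let $V\in L^p(Q)$ with $3\le p\le\infty$. If $-1<\alpha\le3/p$ or $\alpha>3/2$,
then $V\equiv0$.
\end{thm}

\begin{proof}
Take $\kappa=3-9/p$. By H\"older's inequality $G(\rho)\le C\rho^\kappa$, so $N$
is finite. We check at the end that (b) holds when $\alpha\le3/p$. Granting
this, Lemma \ref{lem} applies in both ranges of $\alpha$.

We have $|V|^3\le|V|^2+|V|^p$ if $p<\infty$, and $|V|^3\le C|V|^2$ if
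$p=\infty$. Thus $G\le C(1+E)$, and for $\rho\ge R$ the lemma gives
\[
\rho^{-\kappa}G(\rho)\le C\rho^{-\kappa}+C\rho^{-1}N(\rho)
\le CR^{-\kappa}+CR^{-1}N(R).
\]
Take the supremum over $\rho\ge R$. For large $R$ the last term is absorbed,
leaving $N(R)\le CR^{-\kappa}$. The lemma now gives $E(R)\le C/R$, so
$V\equiv0$.

It remains to check (b) for $\alpha\le3/p$. Clearly $\alpha<3/2$ and
$\kappa<4-2\alpha$. For $R>L$, H\"older's inequality gives
\[
E(R)\le E(L)+CR^{3-6/p}\|V\|^2_{L^p(Q\cap\{|y|>L\})}.
\]
This implies $E(R)=o(R^{3-2\alpha})$, except when $p=\infty$ and $\alpha=0$. In
that case we use the convergence of the integrals in \eqref{P}. For almost
every $s$, choose a point $y$ at which they converge. The function
$|K_{ii}|^{-1/2}$ is integrable on the unit sphere and homogeneous of degree
$3/2$, so $\int_{B_R}|K_{ii}|^{-1/2}=CR^{9/2}$. Since $V$ is bounded,
H\"older's inequality gives, for each $i$,
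\[
\int_{L<|z|<R}V_i^2(y-z,s)\,dz
\le CR^3\bigg(\int_{|z|>L}|K_{ii}(z)|\,V_i^2(y-z,s)\,dz\bigg)^{1/3}.
\]
The last integral tends to zero as $L\to\infty$. Hence
$R^{-3}\int_{B_R}|V(\cdot,s)|^2\to0$, and $E(R)=o(R^3)$ by bounded convergence.
\end{proof}

\noindent\textit{Remark.} For $p=\infty$ one may prefer to read \eqref{P}
modulo constants, as an identity in $\mathrm{BMO}$, as is done in \cite{CS}.
This amounts to replacing $K_{ij}(y-z)$ by $K_{ij}(y-z)-K_{ij}(z)$ in $P_2$.
Estimate \eqref{far} is unaffected, so the proof above gives Theorem \ref{th:4}
under this reading too, provided $\alpha\ne0$. For $\alpha=0$ the statement
would then be false, since every constant $V$ solves \eqref{dse} with constant
pressure.

\begin{thebibliography}{9}

\bibitem{BKT} Z. Bradshaw, I. Kukavica and T.-P. Tsai, \textit{Existence of
global weak solutions to the Navier--Stokes equations in weighted spaces},
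Indiana Univ. Math. J. \textbf{71} (2022).

\bibitem{C07} D. Chae, \textit{Nonexistence of self-similar singularities for
the 3D incompressible Euler equations}, Comm. Math. Phys. \textbf{273} (2007);
arXiv:math/0601060.

\bibitem{C15} D. Chae, \textit{Euler's equations and the maximum principle},
Math. Ann. \textbf{361} (2015); arXiv:1308.1051.

\bibitem{CS} D. Chae and R. Shvydkoy, \textit{On formation of a locally
self-similar collapse in the incompressible Euler equations}, Arch. Ration.
Mech. Anal. \textbf{209} (2013); arXiv:1201.6009.

\bibitem{CT} D. Chae and T.-P. Tsai, \textit{On discretely self-similar
solutions of the Euler equations}, Math. Res. Lett. \textbf{21} (2014);
arXiv:1304.7414.

\bibitem{CW} D. Chae and J. Wolf, \textit{On the discretely self-similar
solutions to the Euler equations in $\R^3$}, J. Nonlinear Sci. \textbf{33}
(2023).

\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, \textit{On putative
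self-similarity for incompressible 3D Euler}, arXiv:2602.17570.

\bibitem{St} E. M. Stein, \textit{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Xue} L. Xue, \textit{Discretely self-similar singular solutions for
the incompressible Euler equations}, arXiv:1408.6619.

\end{thebibliography}

\end{document}
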